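# Lattice Reconstructions Are Optimal for High-Resolution Rate-Distortion-Perception Coding with Sufficient Common Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the high-resolution behavior of the quadratic distortion-rate-perception function with i.i.d. reconstruction for every sufficiently large finite common randomness rate. The result covers a general class of continuous sources in dimensions 1, 8, and 24, at every positive squared Wasserstein-2 perception level. The answer is an exact formula in theta functions. It is attained by randomized quantization onto $\mathbb Z$, $E_8$, or the Leech lattice, and optimality holds among all reconstruction distributions, discrete or not. A parallel formula is proved for deterministic decoders. Without common randomness, that problem is the subject of the Gish–Pierce theorem and of Gersho's conjecture. The converse rests on a new stability theorem, which shows that the slack in the sharp sphere packing bound controls smooth many-body energies linearly.

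## I. Introduction

Rate-distortion-perception theory [1], [2] studies lossy compression under a constraint on the distribution of the reconstruction. When the reconstruction sequence must be i.i.d., randomness shared by the encoder and the decoder becomes a useful resource, and the optimal tradeoff has a single-letter description [3]–[5]. That description is a nonconvex problem over probability measures, and it has not been evaluated even for a Gaussian source.

Xie, Li, Chen, Yu, and Zhang [6] identified an obstacle. Under a weak perception constraint, the known lower bounds are not tight and Gaussian reconstructions can be suboptimal. Their comparison with entropy-constrained scalar quantization suggested that discrete reconstructions are preferable, but left both the optimal distortion and the optimal reconstruction unknown. The problem without the i.i.d. requirement has since been solved [7]. For the i.i.d. formulation, the recent overview [8] still records only bounds.

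We solve this problem at high resolution whenever the common randomness rate $R_c$ exceeds a threshold that depends only on the dimension. The formula is exact at each such $R_c$, and the optimal reconstruction is supported on a lattice. The proof applies to scalar sources and to vector sources of dimension 8 or 24. It also applies to deterministic decoders, for which the case $R_c=0$ is entropy-constrained quantization. That case was settled in dimension 1 by Gish and Pierce [9], while in dimensions 8 and 24 it is an open instance of Gersho's conjecture [10]. Thus enough common randomness makes the optimality of $E_8$ and the Leech lattice provable. Our threshold is not explicit, and the tradeoff at small $R_c$ or at finite rate is not determined here.

Discrete reproduction alphabets have long been known to perform well [11], and lattice inputs arise in a related channel problem at fixed entropy [12]. The difficulty lies in a converse against all competitors. We reduce to uniform sources as in high-resolution quantization theory [13]. We then use the Cohn–Elkies method [14] with the auxiliary functions of Viazovska [15] and of Cohn, Kumar, Miller, Radchenko, and Viazovska [16]. Space and frequency are interchanged, as in the work of Cohen, Cohn, and Viazovska [17]. These tools, like universal optimality [18], concern pairs of points, whereas mutual information depends on all the points jointly. Our stability theorem bridges this gap. Its proof is in the spirit of Theil's crystallization argument [19]; a different stability result, for packings, appears in [20].

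Section II recalls the problem and Section III states its solution. Sections IV and V present the two results behind the converse, and Section VI concludes. The proofs are in the appendices.

Logarithms are natural, $a\wedge b=\min\{a,b\}$, and $\hat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}dx$. For a function $N$ and a measure $\nu$ on $\mathbb R^d$ with a common period cell $\Omega$, write
$$\langle N\rangle=\frac1{|\Omega|}\int_\Omega N\,dx,\qquad \langle N\rangle_\nu=\frac1{|\Omega|}\int_\Omega N\,d\nu .$$
The positive constants $c$ and $C$ may change from line to line. They depend only on $d$ and on auxiliary choices that are fixed once and for all.

## II. Problem Definition and Existing Results

An i.i.d. source with generic symbol $X\in\mathbb R^d$ is encoded at rate $R$, using common randomness of rate $R_c$. The reconstruction must be i.i.d., and its generic symbol $Y$ must satisfy $W_2^2(p_X,p_Y)\le P$. The least achievable mean squared error is denoted by $D(R,R_c,P)$.

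**Theorem 1** ([4, Theorem 1], [5, Theorem 1]). *If $\mathbb E|X|^2<\infty$, then $D(R,R_c,P)$ is the infimum of $\mathbb E|X-Y|^2$ over Markov chains $X\leftrightarrow U\leftrightarrow Y$ such that*
$$I(X;U)\le R,\qquad I(U;Y)\le R+R_c,\qquad W_2^2(p_X,p_Y)\le P. \tag{1}$$

Only this variational description is used below. Its counterpart for deterministic decoders without a perception constraint [4], [6] is
$$D_e(R,R_c)=\inf\{\mathbb E|X-Y|^2:\ I(X;Y)\le R,\ H(Y)\le R+R_c\}.$$
Both functions are at least the Shannon lower bound
$$\underline D(R)=\frac d{2\pi e}\,e^{2(h(X)-R)/d}.$$

**Theorem 2** ([6, Theorems 3 and 11]). *For a scalar Gaussian source of variance $\sigma^2$, with $0<R<\infty$ and $R_c<\infty$,*
$$\underline D(R)<D(R,R_c,\infty)\le\sigma^2-\sigma^2(1-e^{-2R})(1-e^{-2(R+R_c)}).$$
*The second inequality is strict for small $R$.*

As $R\to\infty$, these bounds confine $D/\underline D$ only to the interval $[1,1+e^{-2R_c}]$.

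## III. The High-Resolution Tradeoff

From now on, $d\in\{1,8,24\}$ and $\Lambda$ is the corresponding self-dual lattice in the following table [21].

| $d$ | $\Lambda$ | minimal length $r_1$ | number $\tau$ of minimal vectors | covering radius |
|---|---|---|---|---|
| 1 | $\mathbb Z$ | $1$ | 2 | $1/2$ |
| 8 | $E_8$ | $\sqrt2$ | 240 | $1$ |
| 24 | Leech | $2$ | 196560 | $\sqrt2$ |

For $t,s>0$, let $g(x)=t^{-d/2}e^{-\pi|x|^2/t}$ and
$$f_t(x)=\sum_{y\in\Lambda}g(x-y),\qquad \Phi(t)=-\langle\log f_t\rangle,\qquad \Theta(s)=\sum_{y\in\Lambda}e^{-\pi|y|^2/s}.$$
Put $\varepsilon=e^{-\pi r_1^2t}$. Poisson summation gives $f_t(x)=\sum_{\xi\in\Lambda}e^{-\pi t|\xi|^2}e^{2\pi i\xi\cdot x}$. Hence $\Phi(t)\sim\tau\varepsilon^2/2$ and $\Phi'(t)\sim-\pi r_1^2\tau\varepsilon^2$ as $t\to\infty$.

For large $t$, the equation
$$s\Big(d-\frac{2s\Theta'(s)}{\Theta(s)}\Big)=-2t^2\Phi'(t) \tag{2}$$
therefore has a unique solution $s=s(t)$ near zero. It is continuous in $t$, and
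$$\beta:=\frac st\sim\frac{2\pi r_1^2\tau}{d}\,t\varepsilon^2. \tag{3}$$
Define
$$H_1=\frac d2\log(et)-\Phi(t)-t\Phi'(t),\qquad H_2=\log\Theta(s)+\frac{s\Theta'(s)}{\Theta(s)},$$
$$R_c(t)=H_1-H_2,\qquad \gamma(t)=(1+\beta)\exp\Big(\frac2d\big(\Phi(t)+t\Phi'(t)\big)\Big). \tag{4}$$
The function $R_c(t)$ is continuous and tends to infinity, so it takes every sufficiently large value.

**Theorem 3.** *There is a $t_0=t_0(d)$ with the following property. Let $X\in\mathbb R^d$ have an almost everywhere continuous density, a finite second moment, and a finite differential entropy. Then, for all $t\ge t_0$ and $P\in(0,\infty]$,*
$$\lim_{R\to\infty}\frac{D(R,R_c(t),P)}{\underline D(R)}=\gamma(t).$$
*The same statement holds for $D_e$ when $\Theta$ is replaced by the constant $1$ in (2)–(4).*

*Proof:* Given in Appendix A. ∎

The optimum is attained, at a suitable scale $\Delta$, by
$$\mathbb P\{U=\Delta y\mid X=x\}=\frac{g(x/\Delta-y)}{f_t(x/\Delta)},\qquad Y=U+\Delta Z,\qquad \mathbb P\{Z=y\}=\frac{e^{-\pi|y|^2/s}}{\Theta(s)}, \tag{5}$$
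where $y\in\Lambda$ and $Z$ is independent of $(X,U)$. For $D_e$, one takes $Z=0$. A fixed $P>0$ is eventually an inactive constraint, so Theorem 3 belongs to the weak perception regime of [6]. The factor $\gamma$ is the exact price of requiring an i.i.d. reconstruction in that regime.

For scalar sources, the Jacobi triple product gives
$$\Phi(t)=-\sum_{n\ge1}\log(1-e^{-2\pi nt}),$$
so (4) is expressed through the Dedekind eta function and a Jacobi theta function.

**Corollary 1.** *Regard the two limits in Theorem 3 as functions $\gamma$ and $\gamma_e$ of $R_c$.*

1. *For all large $R_c$, we have $\gamma<\gamma_e$. A deterministic decoder is thus strictly suboptimal, even without a perception constraint.*
2. *As $R_c\to\infty$, both $\gamma-1$ and $\gamma_e-1$ are asymptotic to $\frac\tau d\exp\big(-2\pi r_1^2e^{2R_c/d-1}\big)$.*
3. *Let $X$ be Gaussian, let $R_c$ be large, and replace the perception constraint by $\mathrm{KL}(p_Y\|p_X)\le P$. The lower and upper limits of $D/\underline D$ as $R\to\infty$ are at least $\gamma$, and both tend to $\gamma$ as $P\to\infty$.*

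*Proof:* Given in Appendix B. ∎

## IV. Connection with Sphere Packing

Let $\mathcal R=\{|y|:y\in\Lambda\}$, a set that contains $0$.

**Lemma 1.** *There is a continuous, rapidly decreasing, radial function $F\ge0$ such that:*

1. *$F(0)=\hat F(0)=1$ and $F(x)\ge1-C|x|^2$.*
2. *$F(x)=0$ exactly when $|x|\in\mathcal R\setminus\{0\}$. On every bounded set, $F(x)$ is at least a positive multiple of $\mathrm{dist}(|x|,\mathcal R)^2$.*
3. *$\hat F$ is smooth and $O(|\xi|^{-d-1})$. It is nonpositive for $|\xi|\ge r_1$, vanishes on $\Lambda\setminus\{0\}$, and has radial derivative $-d/(\tau r_1)$ at $r_1$.*

*Proof:* Given in Appendix C. For $d=8,24$, the function comes from [15], [16]. ∎

Fix a smooth radial function $\kappa$, supported in $|x|\le1/2$, with $0\le\kappa(x)\le e^{-a_0|x|^2}$ and equality on the right for $|x|\le1/4$. For $a_0$ large, $G:=F-\kappa$ is nonnegative, vanishes exactly when $|x|\in\mathcal R$, and satisfies
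$$G(x)\ge c_r\,\mathrm{dist}(|x|,\mathcal R)^2\qquad(|x|\le r). \tag{6}$$
Fix also a strictly positive radial Schwartz function $\rho$ with $\int\rho=1$ and with $\hat\rho$ supported in $|\xi|\le r_1/10$. The *defect* of a periodic measure $\nu$ is
$$\mathcal S(\nu)=\langle G*\nu\rangle_\nu+\big\langle(\kappa*\nu-1)^2\wedge1\big\rangle_\nu+\big\langle(\rho*\nu-1)^2\big\rangle+\big|1-\langle1\rangle_\nu\big|. \tag{7}$$
Its terms measure errors in the distances, the atom weights, the local density, and the mean density. Let
$$\lambda_\theta=(1+\theta)^d\sum_{y\in\Lambda}\delta_{(1+\theta)y}$$
be the dilated lattice with mean density one. Then $\mathcal S(\lambda_0)=0$.

We next describe the many-body energies that the defect controls. Fix a large constant $M$. Let $\mathcal M$ be the convex set of measures with mass at most $M$ in every unit ball. With $q=4d+10$, define a norm on distributions by
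$$\|\sigma\|_*=\sup\big\{|\sigma(\psi)|:\ |\nabla^j\psi(x)|\le(1+|x|)^{-q},\ j=0,1,2\big\}.$$

A *field* $N$ assigns a function $N_\nu$ on $\mathbb R^d$ to each $\nu\in\mathcal M$, in a way that commutes with Euclidean isometries. It is *smooth* if $N_\nu(x)$ has continuous mixed derivatives of order at most two in $x$ and at most two in $\nu$, and these are uniformly bounded at $x=0$. Derivatives in $\nu$ are taken along segments in $\mathcal M$ and are required to be multilinear forms bounded for $\|\cdot\|_*$. The least common bound is denoted by $\|N\|$.

Translating $\sigma$ by $x$ multiplies $\|\sigma\|_*$ by at most $(1+|x|)^q$. Together with the product and chain rules, this gives the following properties.

- Products of smooth fields are smooth, with $\|NN'\|\le C\|N\|\|N'\|$. Smooth functions of smooth fields are also smooth.
- If $K$ is radial and Schwartz, then $K*N_\nu$ and $K*(N_\nu\nu)$ are smooth fields. Their norms are at most $\|N\|$ times a fixed Schwartz norm of $K$. Their gradients obey the same bounds.
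- If $\nu,\nu',\nu''\in\mathcal M$ have a common period, then
$$\langle|N_\nu-N_{\nu'}|\rangle_{\nu''}\le C\|N\|\,\langle1\rangle_{|\nu-\nu'|}. \tag{8}$$

**Theorem 4.** *Let $N$ be a smooth field such that $\theta\mapsto N_{\lambda_\theta}(0)$ has derivative zero at $\theta=0$. Every periodic measure $\nu$ with mass at most $M$ in each ball of radius $2$ satisfies*
$$\big|\langle N_\nu\rangle_\nu-N_{\lambda_0}(0)\big|\le C\|N\|\,\mathcal S(\nu).$$
*The constant does not depend on the period.*

*Proof:* Given in Appendix D. ∎

The defect is quadratic in the displacements of the atoms, so a direct estimate would give only $\sqrt{\mathcal S}$. The linear bound is what allows the lattice to remain exactly optimal under a small many-body perturbation.

## V. A Lattice Extremal Inequality

Let $X$ be uniform on a cube of side $L\ge1$, and let $V$ and $Y$ be any random vectors in $\mathbb R^d$ on the same probability space. Let $p$ be the $L\mathbb Z^d$-periodization of $L^dp_V$. It has mean density one, and $\mathbb E\psi(V)=\langle\psi\rangle_p$ for every $L\mathbb Z^d$-periodic $\psi$.

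Tile space by cubes of side $L/\lfloor L\rfloor$. Call such a cube $Q$ *heavy* if $p(Q)>M_0$, where
$$M_0=3+2^{d+1}/c_0,\qquad c_0=\min_{|x|\le2\sqrt d}\rho(x).$$
Let $\nu$ be $p$ with the heavy cubes removed. We take $M\ge6^dM_0$.

**Theorem 5.** *For all $t\ge t_0(d)$,*
$$\begin{aligned}&\frac\pi t\big(\mathbb E|X-V|^2+\mathbb E|V-Y|^2\big)+I(X;V)+\beta I(V;Y)\\&\qquad\ge(1+\beta)h(X)-\frac d2\log t+\Phi(t)-\beta\log\Theta(s)+c\beta\,\mathcal S(\nu).\end{aligned} \tag{9}$$
*If $Y=V$, then (9) also holds with $\Theta$ replaced by $1$, both here and in (2).*

*Proof:* Given in Appendix E. ∎

Inequality (9) plays the role that a Gaussian extremal inequality has in other single-letter problems. Its last term also shows that the lattice structure is forced. By Lemma 2 in Appendix D, near equality implies that, around most of its mass, $p$ is close to a congruent copy of $\Lambda$ with unit weights.

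## VI. Conclusion

For all large finite common randomness rates, the high-resolution tradeoff with i.i.d. reconstruction has been determined in dimensions 1, 8, and 24, and it is attained by lattices.

The main remaining question concerns small $R_c$. As $t\to0$, the encoder in (5) becomes the nearest-neighbor lattice quantizer. For $d=1$, the formula for $D_e$ then tends to the Gish–Pierce constant $\pi e/6$. It is natural to conjecture that this formula is valid for every $t>0$, which would imply the entropy-constrained Gersho conjecture in dimensions 8 and 24. The recent planar certificate [22] may allow our argument to cover the hexagonal lattice, but we have not verified the required nondegeneracy of its zeros.

## Appendix A: Proof of Theorem 3

Fix $t\ge t_0$, write $R_c=R_c(t)$, and define $\Delta=\Delta(R)$ by
$$h(X)-d\log\Delta=R+H_1=R+R_c+H_2 .$$
By (4), $\gamma(t)\underline D(R)=\frac d{2\pi}(t+s)\Delta^2$. The argument below covers $D_e$ on taking $U=Y$ and $\Theta\equiv1$.

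*Achievability.* Use (5) at the scale $\Delta'=(1+\eta)\Delta$, where $\eta>0$. By the Riemann–Lebesgue lemma, $X/\Delta'$ becomes equidistributed modulo $\Lambda$ as $R\to\infty$. Differentiating the definitions of $\Phi$ and $\Theta$ then gives
$$\frac{\mathbb E|X-U|^2}{\Delta'^2}\to\frac t\pi\Big(\frac d2-t\Phi'(t)\Big),\qquad H(U|X)\to H_1,$$
$$\mathbb E|Z|^2=\frac{s^2\Theta'(s)}{\pi\Theta(s)},\qquad H(Z)=H_2.$$
By (2), $\mathbb E|X-Y|^2\sim\frac d{2\pi}(t+s)\Delta'^2$. In particular, $W_2^2(p_X,p_Y)\to0$.

Add to $U$ an independent vector uniform on the Voronoi cell of $\Delta'\Lambda$. The sum has differential entropy $H(U)+d\log\Delta'$ and converges to $X$ in mean square. Lower semicontinuity of the divergence from a fixed Gaussian gives
$$H(U)\le h(X)-d\log\Delta'+o(1).$$
The same bound holds for $H(Y)$. Hence $I(X;U)$ and $I(U;Y)$ are below their bounds in (1) by at least $d\log(1+\eta)-o(1)$. Letting $\eta\to0$ proves achievability.

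*Converse.* We show that every family of chains $X\leftrightarrow U\leftrightarrow Y$ with $\mathbb E|X-Y|^2\to0$ satisfies
$$\liminf_{R\to\infty}\Big[\frac{\pi\,\mathbb E|X-Y|^2}{t\Delta^2}+I(X;U)-R+\beta\big(I(U;Y)-R-R_c\big)\Big]\ge\frac d2(1+\beta). \tag{10}$$
Applied to nearly optimal chains in (1), this proves the theorem.

The lower dyadic step approximations of the density converge to it almost everywhere. So there is a finitely valued label $T$, generated from $X$, such that $X$ is uniform on a cube given each $T=j\ne0$, and $p_0=\mathbb P\{T=0\}$ is as small as desired. The chain $T\leftrightarrow X\leftrightarrow U\leftrightarrow Y$ gives
$$I(X;U)\ge I(T;Y)+I(X;U|T),\qquad I(U;Y)=I(T;Y)+I(U;Y|T).$$

Let $V=\mathbb E[Y|U]$. Conditionally on each value of $T$,
$$\mathbb E|X-Y|^2=\mathbb E|X-V|^2+\mathbb E|V-Y|^2.$$
Given $T=j\ne0$, apply (9) to $(X,V,Y)/\Delta$ and use data processing to pass from $V$ to $U$. Given $T=0$, bound both informations below by $I(X;Y|T=0)$. Then use the Shannon bound
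$$I(X;Y)+\frac\pi a\mathbb E|X-Y|^2\ge h(X)-\frac d2\log a$$
for the conditional law, with $a=(t+s)\Delta^2$. Summing over $T$ yields
$$\begin{aligned}&\frac{\pi\,\mathbb E|X-Y|^2}{t\Delta^2}+I(X;U)+\beta I(U;Y)\\&\quad\ge(1+\beta)\big(I(T;Y)+h(X|T)-d\log\Delta\big)-\frac d2\log t+\Phi(t)-\beta\log\Theta(s)-O_t(p_0).\end{aligned}$$

By lower semicontinuity, $\liminf I(T;Y)\ge I(T;X)=h(X)-h(X|T)$. By (2),
$$H_1+\beta H_2-\frac d2\log t+\Phi(t)-\beta\log\Theta(s)=\frac d2(1+\beta).$$
Letting $p_0\to0$ proves (10). ∎

## Appendix B: Proof of Corollary 1

For the first claim, keep the notation of Appendix A for the stochastic problem. Take the optimal encoder for $D_e$ at the scale $a\Delta$ determined by $h(X)-d\log(a\Delta)=R+R_c$. Here $a$ does not depend on $R$. This encoder has $I(X;U)\le R+o(1)$ and $\mathbb E|X-U|^2\sim\gamma_e\underline D(R)$.

Let $Y=U+a\Delta Z'$, where $\mathbb P\{Z'=y\}\propto e^{-\pi a^2|y|^2/s}$ on $\Lambda$. By the achievability computation, the bracket in (10) is at most
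$$\frac{\gamma_e}{\gamma}\cdot\frac d2(1+\beta)-\beta\log\Theta(s/a^2)+o(1).$$
Since $\Theta>1$, inequality (10) forces $\gamma_e>\gamma$.

For the second claim, (2)–(4) give $\log\gamma=\frac2d\Phi(t)+O(\beta^2)$ and $t=e^{2R_c/d-1}+o(1)$. The same expansions hold with $\Theta\equiv1$.

For the third claim, note that the converse did not use the perception constraint. For achievability, add to $Y$ independent noise uniform on $\eta$ times the Voronoi cell of $\Delta'\Lambda$, where $\eta<1$. This does not increase the informations, and it increases the distortion by $O(\eta^2\Delta^2)$. The new reconstruction has differential entropy $H(Y)+d\log(\eta\Delta')$. This is bounded below uniformly in $R$, because $H(Y)\ge I(X;Y)\ge-d\log\Delta-O(1)$. Its divergence from the Gaussian source is therefore bounded for each fixed $\eta$. Now let $\eta\to0$. ∎

## Appendix C: Proof of Lemma 1

Let $d=8$ or $24$. By [15, Theorem 3] and [16, Section 4], there is a radial Schwartz function $f$ with $f(0)=\hat f(0)=1$, $\hat f\ge0$, and $f\le0$ for $|x|\ge r_1$. The zeros of $\hat f$ are exactly the points with $|x|\in\mathcal R\setminus\{0\}$; see also the proof of [17, Theorem 1.1]. Near these radii, the constructions express $\hat f(x)$ as $\sin^2(\pi|x|^2/2)$ times the Laplace transform of a nonzero nonnegative function. Each zero is therefore exactly double.

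Take $F=\hat f$. Poisson summation gives
$$\sum_{y\in\Lambda}F(ay)=a^{-d}\sum_{\xi\in\Lambda}\hat F(\xi/a).$$
Setting $a=1$ shows that $\hat F$ vanishes on $\Lambda\setminus\{0\}$. Its gradient vanishes at the lattice points with $|\xi|>r_1$, since these are local maxima. Differentiating at $a=1$ gives $0=-d-\tau r_1\hat F'(r_1)$.

For $d=1$, take $F=F_0+\eta F_1$, where
$$F_0(x)=\Big(1-|x|+\frac{\sin2\pi|x|}{2\pi}\Big)\mathbf 1_{|x|\le1},$$
$$F_1(x)=\sin^2(\pi x)\Big(e^{-\pi(x+1)^2}-2e^{-\pi x^2}+e^{-\pi(x-1)^2}\Big).$$
The function $F_0$ is classical (see [14]). Direct computation gives
$$\hat F_0(\xi)=\frac{\sin^2\pi\xi}{\pi^2\xi^2(1-\xi^2)},\qquad \hat F_1=F_1.$$
We have $F_0>0$ on $(-1,1)$, and the second factor of $F_1$ is positive for $|x|\ge3/4$. All three properties follow when $\eta>0$ is small. ∎

## Appendix D: Proof of Theorem 4

Let $\mathcal A$ be the finite group of linear isometries of $\Lambda$. Only scalar matrices commute with $\mathcal A$ [21]. Fix a basis $e_1,\dots,e_d$ of $\Lambda$, then a radius $r_0\ge30\max_i|e_i|$, and then a sufficiently small $\eta>0$. Passing to a sublattice, we may assume that all nonzero periods of $\nu$ have length at least one.

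*Sites.* Among the points $u$ with $\nu(B(u,\eta))\ge1/2$, choose a maximal periodic set with mutual distances at least $1/2$. The balls of radius $1/5$ about these points are called *clusters*. The $\nu$-centroid $z$ of a cluster is a *site*, and $a_z$ is the mass of that cluster. Sites are at least $1/10$ apart. Put $\nu^\circ=\sum_za_z\delta_z$. The symbol $\sum'$ denotes a sum over one period divided by its volume.

Let $z$ be a site, $O$ an orthogonal matrix, and $y\in\Lambda$. If a site $z'$ satisfies $|z'-z-Oy|<1/20$, say that $z'$ is *matched* to $y$, and put
$$v_{z,O}(y)=O^{-1}(z'-z)-y,\qquad \alpha_{z,O}(y)=a_{z'}-1.$$
If there is no such site, put $v_{z,O}(y)=0$ and $\alpha_{z,O}(y)=-1$. Define
$$E_r(z,O)=\sum_{|y|\le r}\big(|v_{z,O}(y)|^2+\alpha_{z,O}(y)^2\big)+\#\{\text{unmatched sites in }B(z,r)\}.$$
This quantity depends only on the coset $O\mathcal A$, and it is at most $Cr^d$ for $r\ge1$.

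**Lemma 2.** *Per unit volume, the mass of $\nu$ outside the clusters, plus the second moments of the clusters about their sites, is at most $C\mathcal S(\nu)$. Moreover, there are periodically chosen matrices $O_z$ such that $E_r(z):=E_r(z,O_z)$ satisfies*
$${\sum_z}'E_r(z)\le Cr^{2d+4}\mathcal S(\nu)\qquad(r\ge r_0). \tag{11}$$

*Proof.* **Zero defect.** Suppose that the first three terms of (7) have vanishing integrals over every ball, for some measure in $\mathcal M$ that need not be periodic. Its support $\Sigma$ then has all distances in $\mathcal R$, its atoms have mass one, and $\rho*\delta_\Sigma\equiv1$.

Translate so that $0\in\Sigma$. As in [14, Lemma 8.2], polarization shows that $\Sigma$ generates an integral lattice $\Lambda'$, which is even if $d>1$. Since $\rho*\delta_{\Lambda'}\ge1$, this lattice has full rank and density at least one. It is therefore unimodular. Comparing means and using $\rho>0$ gives $\Sigma=\Lambda'$.

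The only even unimodular lattice in dimension 8 is $E_8$. The only one in dimension 24 without vectors of length $\sqrt2$ is the Leech lattice [21]. Thus $\Sigma$ is congruent to $\Lambda$.

**Small local defect.** Let $\mathsf s(x)$ be the sum of the first three terms of (7), integrated over $B(x,r')$ instead of being averaged. We claim that if $r'$ is a large constant and $\mathsf s(x)$ is small, then some congruent copy $\Lambda'$ of $\Lambda$ has these properties:

- $|\nu(B(y,\eta))-1|\le\eta$ for all $y\in\Lambda'\cap B(x,4r_0)$.
- The part of $B(x,4r_0)$ outside the balls $B(y,\eta)$, $y\in\Lambda'$, has mass at most $\eta$.

Otherwise there would be counterexamples centered at $x=0$ with $r'\to\infty$ and $\mathsf s\to0$. A vague subsequential limit would have zero defect and hence be a copy of $\lambda_0$, a contradiction.

Write $\mathsf s=\mathsf s(x)$, and call $B(y,3\eta)$ the *core* at $y$. A point $u\in B(x,3r_0)$ outside the cores has distance from $\Lambda'$ between $3\eta$ and the covering radius, which is less than $r_1$. Hence $G*\nu(u)\ge c$. Such points therefore have total mass $O(\mathsf s)$.

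For $u,u'$ in the cores at $y,y'\in B(x,3r_0)$, inequality (6) gives
$$G(u-u')\ge c\big(|u-u'|-|y-y'|\big)^2.$$
Taking $y=y'$ shows that each core has variance $O(\mathsf s)$. Taking $y\ne y'$ then shows that the distance between the two centroids is $|y-y'|+O(\sqrt{\mathsf s})$.

For $u$ in a core of mass $a$ within $B(x,3r_0-1)$,
$$|\kappa*\nu(u)-a|\le a_0\int_{\text{core}}|u-u'|^2\,\nu(du')+O(\mathsf s).$$
The second term of (7) now gives $(a-1)^2=O(\mathsf s)$.

In $B(x,2r_0)$, the clusters and the cores correspond one to one. Each cluster contains its core, together with additional mass $O(\mathsf s)$. The preceding estimates therefore hold for the clusters too.

Take $x=z$ to be a site. The Gram matrix of the vectors from $z$ to the nearby sites differs from that of the corresponding lattice vectors by $O(\sqrt{\mathsf s})$. These vectors span $\mathbb R^d$, so some $O_z$ satisfies $E_{r_0}(z)\le C\mathsf s(z)$.

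When $\mathsf s$ is not small, this bound and the bounds on the stray mass and the second moments hold trivially. Averaging proves the first assertion of the lemma and (11) for $r=r_0$.

**Larger radii.** We first record how orientations propagate.

> (★) Let $O\in O_z\mathcal A$, and let $z'$ be matched to some $y$ with $|y|\le r_0/2$. If $\delta^2:=E_{r_0}(z)+E_{r_0}(z')\le\eta^2$, then there is a unique $O'\in O_{z'}\mathcal A$ with $\|O'-O\|\le C\delta$.

Indeed, the sites matched to $e_1,\dots,e_d$ from $z'$ are also matched from $z$. So each $O^{-1}O_{z'}e_j$ lies within $3\delta$ of some $e_j'\in\Lambda$. The Gram matrices of $(e_j)$ and $(e'_j)$ are integral and close, hence equal. The map $e_j\mapsto e_j'$ therefore belongs to $\mathcal A$, which proves (★).

Now let $\delta^2$ be the maximum of $E_{r_0}$ over the sites in $B(z,2r)$. We claim that
$$E_r(z)\le Cr^{d+4}\delta^2.$$
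This is trivial unless $\delta\le cr^{-2}$. In that case, follow the segment from $z$ to any $x\in B(z,r)$ in steps of length at most one. The covering radius provides, inductively, a chain of at most $r+2$ sites that stay within distance $2$ of the successive points.

By (★), the orientation drifts by $O(r\delta)$ along the chain. Hence, near $x$, the lattice fitted at the last site is within $O(r^2\delta)$ of $z+O_z\Lambda$. It follows that every site in $B(z,r)$ is matched, and that $|v(y)|+|\alpha(y)|\le Cr^2\delta$ for $|y|\le r$. This proves the claim. Bounding the maximum by a sum and summing over $z$ gives (11). ∎

A *frame* is a pair $(z,O)$ with $O\in O_z\mathcal A$. Write $\mathcal S=\mathcal S(\nu)$, and define
$$\bar v(y)=\frac1{|\mathcal A|}{\sum_{(z,O)}}'v_{z,O}(y),\qquad \bar\alpha(y)=\frac1{|\mathcal A|}{\sum_{(z,O)}}'\alpha_{z,O}(y).$$
The next lemma says that, on average, the first-order deformation is a dilation and a uniform change of weight.

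**Lemma 3.** *There are numbers $\theta_*$ and $\alpha_*$ such that, for all $y\in\Lambda$,*
$$|\bar v(y)-\theta_*y|+|\bar\alpha(y)-\alpha_*|\le C(1+|y|)^{2d+8}\mathcal S.$$

*Proof.* Fix $i$. Whenever (★) applies with $y=e_i$, define the shifted frame $T_i(z,O)=(z',O')$. This map is injective: $z$ is the site matched to $-e_i$ from $(z',O')$, and $O$ is the element of $O_z\mathcal A$ near $O'$. By (11), the frames outside the domain of $T_i$ have density $O(\mathcal S)$. By injectivity, so do the frames outside its range.

For a frame in the domain, let $\Omega$ be the skew-symmetric part of $O^{-1}O'$. Given $y\in\Lambda$, put $r=r_0+|y|$ and $\delta^2=E_r(z)+E_r(z')$. Then $\|\Omega\|\le C\delta$ and $O^{-1}O'=I+\Omega+O(\delta^2)$.

If $\delta\le c/r$, the site matched to $y$ from $(z',O')$ is matched to $y+e_i$ from $(z,O)$. Consequently,
$$\begin{aligned}v_{z,O}(y+e_i)&=v_{z,O}(e_i)+v_{z',O'}(y)+\Omega y+O(r^3\delta^2),\\ \alpha_{z,O}(y+e_i)&=\alpha_{z',O'}(y)+O(r^3\delta^2).\end{aligned}$$
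If $\delta>c/r$, the same estimates hold because every term is $O(r)$. Summing over frames and using (11), we obtain
$$\begin{aligned}\bar v(y+e_i)&=\bar v(e_i)+\bar v(y)+\bar\Omega_iy+O(r^{2d+7}\mathcal S),\\ \bar\alpha(y+e_i)&=\bar\alpha(y)+O(r^{2d+7}\mathcal S),\end{aligned} \tag{12}$$
where $\bar\Omega_i$ is skew-symmetric and does not depend on $y$.

Take $y=e_j$ and interchange $i$ and $j$. This shows that $e_l\cdot\bar\Omega_ie_j$ is symmetric in $(i,j)$ up to $O(\mathcal S)$. It is also skew-symmetric in $(j,l)$. A tensor with both symmetries vanishes, so $\bar\Omega_i=O(\mathcal S)$.

Sum (12) along a lattice path of length $O(|y|)$. Up to the stated error, $\bar\alpha$ is constant and $\bar v$ is linear. Finally, $\bar v(wy)=w\bar v(y)$ holds exactly for all $w\in\mathcal A$. Averaging the linear map over conjugation by $\mathcal A$ turns it into a scalar $\theta_*$. ∎

We can now prove Theorem 4. Normalize $\|N\|\le1$. Because of the last term of (7), we may subtract a constant and assume that $N_{\lambda_0}(0)=0$.

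Replacing a cluster by a point mass at its centroid has no first-order effect on the integral of a test function. The first assertion of Lemma 2 therefore gives
$$\langle N_\nu\rangle_\nu={\sum_z}'a_zN_{\nu^\circ}(z)+O(\mathcal S).$$

Put $\mathcal E(z)=\sum_{j\ge0}2^{-jq}E_{2^jr_0}(z)$. This quantity is bounded, and $\sum_z'\mathcal E(z)=O(\mathcal S)$ by (11). View $\nu^\circ$ from a frame $(z,O)$, and let $\sigma$ be its difference from $\lambda_0$. Taylor's formula and the Cauchy–Schwarz inequality give
$$\Big\|\sigma-\sum_{y\in\Lambda}\big(\alpha_{z,O}(y)\delta_y-v_{z,O}(y)\cdot\nabla\delta_y\big)\Big\|_*+\|\sigma\|_*^2\le C\mathcal E(z).$$
Hence
$$a_zN_{\nu^\circ}(z)=\ell(\alpha_{z,O},v_{z,O})+O(\mathcal E(z)),$$
where $\ell$ is the differential of $\nu\mapsto N_\nu(0)$ at $\lambda_0$. It is a linear functional whose coefficients at $y$ are $O((1+|y|)^{-q})$. Average over frames and apply Lemma 3:
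$$\langle N_\nu\rangle_\nu=\alpha_*\,\ell(1,0)+\theta_*\,\ell(0,\mathrm{id})+O(\mathcal S). \tag{13}$$

The hypothesis on the derivative has not yet been used, so (13) also applies to the field $\rho*\rho*\nu-1$. For this field, Poisson summation gives $\ell(1,0)=1$ and $\ell(0,\mathrm{id})=-d$. Moreover,
$$\langle\rho*\rho*\nu-1\rangle_\nu=\langle(\rho*\nu-1)^2\rangle+\langle1\rangle_\nu-1=O(\mathcal S).$$
Thus $\alpha_*=d\theta_*+O(\mathcal S)$.

For the given field $N$, (13) becomes
$$\langle N_\nu\rangle_\nu=\theta_*\,\ell(d,\mathrm{id})+O(\mathcal S).$$
The number $\ell(d,\mathrm{id})$ is the derivative of $N_{\lambda_\theta}(0)$ at $\theta=0$, which is zero. ∎

## Appendix E: Proof of Theorem 5

We may assume that the left side of (9) is finite. All $o(1)$ terms refer to $t\to\infty$ and are uniform in $L$ and in the joint law. Let $\mathcal H$ be the union of the heavy cubes, and put
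$$\mu=\langle\mathbf 1_{\mathcal H}\rangle_p=1-\langle1\rangle_\nu,\qquad \mu_1=L^{-d}\sum_{Q\text{ heavy}}p(Q)\log p(Q),$$
where the sum runs over one period. Then $\mu\le\mu_1$ and $\langle\mathbf 1_{\mathcal H}\rangle\le c_0\mu/2$. Define
$$\mathcal L_1=\frac\pi t\mathbb E|X-V|^2+I(X;V)-h(X)+\frac d2\log t,$$
$$\mathcal L_2=\frac\pi s\mathbb E|V-Y|^2+I(V;Y)-h(X).$$
We must show that
$$\mathcal L_1+\beta\mathcal L_2\ge\Phi(t)-\beta\log\Theta(s)+c\beta\mathcal S(\nu).$$
Steps 1 and 2 bound $\mathcal L_1$ and $\mathcal L_2$ by functionals of $\nu$ that are exact at the lattice. Step 3 bounds their weighted sum below by a multiple of the defect plus a small smooth field. Step 4 applies Theorem 4.

### Step 1: The encoder

Fix a smooth radial function $\omega$ with values in $[0,1]$. Let it equal $0$ for $|\xi|^2\le0.95r_1^2$ and $1$ for $|\xi|^2\ge0.96r_1^2$. Let $\Pi$ be the Fourier multiplier $\omega$, and define $\Gamma$ by
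$$\hat\Gamma=\omega\hat g+(1-\omega)\varepsilon^{0.96}.$$
Since $\hat g(\xi)=e^{-\pi t|\xi|^2}$, we have $0\le\hat\Gamma\le\hat g$. Every Schwartz norm of $\Gamma$ and of $\Pi g$ is $O(\varepsilon^{0.9})$. Define the smooth fields
$$b=\Gamma*\nu-\hat\Gamma(0),\qquad b_2=\frac{b^2}{1+b},\qquad n=-b+\Pi b_2+\bar b_2,$$
where the constant $\bar b_2$ is the value of $\langle b_2\rangle$ at $\nu=\lambda_0$. Then $\|b\|,\|n\|=O(\varepsilon^{0.9})$ and $\|b_2\|,\|n+b\|=O(\varepsilon^{1.8})$. At $\nu=\lambda_0$, we have $b=f_t-1$ and $\Pi b_2=b_2-\bar b_2$, so
$$1+n=1/f_t. \tag{14}$$

To account for the heavy cubes, define $\rho^\sharp$ by $\widehat{\rho^\sharp}=\hat\rho/\hat g$. The support of $\hat\rho$ gives $\|\rho^\sharp\|_1=O(\varepsilon^{-0.02})$. Put
$$n'=-\varepsilon^{0.1}\rho^\sharp*\mathbf 1_{\mathcal H},\qquad m=1+n+n'\in[\tfrac12,2].$$
Then $|n'|\le C\varepsilon^{0.08}$ and $\langle|n'|\rangle\le C\varepsilon^{0.08}\mu$. Also,
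$$\langle n'\rangle-\langle g*n'\rangle_p=\varepsilon^{0.1}\big(\langle\rho*\mathbf 1_{\mathcal H}\rangle_p-\langle\mathbf 1_{\mathcal H}\rangle\big)\ge\tfrac12c_0\varepsilon^{0.1}\mu.$$

Let $\tilde g_v(x)=g(x-v)m(x)/(g*m)(v)$, a probability density, and let $\mathcal K=\mathbb E\,\mathrm{KL}(p_{X|V}\|\tilde g_V)$. Since $\mathcal L_1=\mathbb E\,\mathrm{KL}(p_{X|V}\|g(\cdot-V))$,
$$\mathcal L_1=\mathcal K+\langle\log m\rangle-\langle\log(g*m)\rangle_p\ge\mathcal K+\langle\log m\rangle-\langle g*(n+n')\rangle_p .$$
We have $\log m\ge\log(1+n)+n'-C|n'|(|n|+|n'|)$. Replacing $p$ by $\nu$ in $\langle g*n\rangle_p$ costs $O(\varepsilon^{0.9}\mu)$. Therefore
$$\mathcal L_1\ge\mathcal K+c\varepsilon^{0.1}\mu+\mathcal F_1(\nu),\qquad \mathcal F_1(\nu):=\langle\log(1+n)\rangle-\langle g*n\rangle_\nu. \tag{15}$$

The term $\mathcal K$ controls the very heavy cubes. Since $\tilde g_v\le4g(\cdot-v)$, the Donsker–Varadhan inequality gives
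$$\mathrm{KL}(p_{X|V=v}\|\tilde g_v)\ge\frac\pi{2t}\mathbb E\big[|X-v|^2\,\big|\,V=v\big]-C.$$
Given $V\in Q+L\mathbb Z^d$, the density of $X$ is at most $1/p(Q)$. Suppose that $p(Q)\ge t^d$. The conditional mean of $|X-V|^2$ is then at least $c\,p(Q)^{2/d}$. So the conditional mean of the divergence is at least $c\,p(Q)^{1/d}-C\ge\log p(Q)$. It follows that
$$\mu_1\le\mathcal K+d\mu\log t. \tag{16}$$

### Step 2: The decoder

Let $k(x)=e^{-\pi|x|^2/s}$. Suppose that a positive $L\mathbb Z^d$-periodic function $\psi$ satisfies
$$k*(\psi p)\le1\quad\text{everywhere}. \tag{17}$$
Then $L^d\,\mathbb E[\psi(V)k(V-y)]\le1$ for every $y$. The Donsker–Varadhan inequality for $I(V;Y)$ gives $\mathcal L_2\ge\langle\log\psi\rangle_p$. We now construct such a $\psi$.

Fix a smooth bounded function $\varphi$ on $[0,\infty)$, with $\varphi(a)=1/a$ for $a\ge1/5$ and $5\le\varphi(a)\le1/a$ for $a\le1/5$. Then
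$$\log\varphi(a)\ge1-a+c\big((a-1)^2\wedge1\big),\qquad \log\varphi(a)\ge-\log(1+a). \tag{18}$$
For any measure $p$, put $\tilde p=\varphi(\kappa*p)\,p$. Its mass in each ball of radius $1/8$ is at most $e^{a_0/16}$. Hence $\tilde p\in\mathcal M$ when $M$ is large.

Using a fixed smooth radial cutoff, write $k=k_0+k_1$ with $k_0,k_1\ge0$. Here $k_0$ is supported in $|x|\le1/8$, and $k_1$ vanishes for $|x|\le1/16$. Every Schwartz norm of $k_1$ is $o(1)$. A Neumann series therefore defines a smooth field $w$ by
$$w_\nu=1-k_1*(w_\nu\nu),\qquad \|w-1\|=o(1).$$
Let $B=\log w-|\nabla\log w|^2$, so that $\|B\|=o(1)$, and set
$$\psi=\varphi(\kappa*p)\,e^{B_{\tilde p}}.$$

To verify (17), write $w=w_{\tilde p}$ and $B=B_{\tilde p}$. Since $e^B\le w$, we have $k_1*(\psi p)\le1-w$. Taylor's formula for $\log w$ gives $e^{B(u)}\le w(y)e^{2|y-u|^2}$. For $u$ in $\mathcal B=B(y,1/8)$,
$$\kappa*p(u)\ge e^{-2a_0|u-y|^2}\int_{\mathcal B}e^{-2a_0|u'-y|^2}p(du').$$
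If $p(\mathcal B)=0$, then $k_0*(\psi p)(y)=0$. Otherwise, once $\pi/s\ge4a_0+2$,
$$k_0*(\psi p)(y)\le w(y)\,\frac{\int_{\mathcal B}e^{-(\pi/s-2-2a_0)|u-y|^2}p(du)}{\int_{\mathcal B}e^{-2a_0|u-y|^2}p(du)}\le w(y).$$
This proves (17).

We next replace $p$ by $\nu$. Outside the heavy cubes and their neighbors, $\kappa*p=\kappa*\nu$ and $\tilde p=\tilde\nu$. By (8), replacing $\langle B_{\tilde p}\rangle_p$ with $\langle B_{\tilde\nu}\rangle_\nu$ costs $O(\mu)$.

For a cube that is heavy or has a heavy neighbor, let $Q^*$ be the heaviest among it and its neighbors. On that cube, $\kappa*p\le3^dp(Q^*)$. Each $Q^*$ is used at most $3^d$ times. The second bound in (18) gives
$$\mathcal L_2\ge\mathcal F_2(\nu)-C\mu_1,\qquad \mathcal F_2(\nu):=\langle\log\varphi(\kappa*\nu)+B_{\tilde\nu}\rangle_\nu. \tag{19}$$

In the version with $Y=V$ and $\Theta\equiv1$, take $k=\mathbf 1_{\{0\}}$, $w=1$, and $B=0$. Then (17) follows from $\varphi(a)\le1/a$, and (19) holds as before.

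Combining (3), (15), (16), and (19), we obtain for large $t$
$$\mathcal L_1+\beta\mathcal L_2\ge\mathcal F(\nu):=\mathcal F_1(\nu)+\beta\mathcal F_2(\nu). \tag{20}$$

### Step 3: Extracting the defect

In this step, $\nu\in\mathcal M$ may have any period lattice and any mean density $1-\mu\le1$. Let $\sigma(\xi)$ be the squared modulus of the Fourier coefficient of $\nu-dx$ at $\xi$, so that $\sigma(0)=\mu^2$.

Write $\mathcal F_1(\nu)=\langle\log(1+n)-n\rangle-\langle n\,(g*\nu-1)\rangle$. Substituting the definition of $n$ and using Parseval's identity gives
$$\mathcal F_1(\nu)=\sum_\xi A(\xi)\sigma(\xi)+\langle J\rangle+\bar b_2\mu, \tag{21}$$
where
$$A=\hat\Gamma\hat g-\tfrac12\hat\Gamma^2,\qquad J=\log(1+n)-n+\tfrac12b^2-b_2\,\big((\Pi g)*\nu\big).$$
Here $\bar b_2\ge0$, and $\|J\|=O(\varepsilon^{2.7})=o(\beta)$.

Parseval's identity also gives $\langle1-F*\nu\rangle_\nu=\mu-\sum_\xi\hat F(\xi)\sigma(\xi)$. By (18) and $\kappa=F-G$,
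$$\mathcal F_2(\nu)\ge\mu-\sum_\xi\hat F(\xi)\sigma(\xi)+\langle G*\nu\rangle_\nu+c\big\langle(\kappa*\nu-1)^2\wedge1\big\rangle_\nu+\langle B_{\tilde\nu}\rangle_\nu. \tag{22}$$

We claim that the combined Fourier weight has a decomposition
$$\Psi:=A/\beta-\hat F=\hat\rho^{\,2}+\hat\chi+\Psi_+ \tag{23}$$
with the following properties. The function $\Psi_+$ is nonnegative and vanishes on $\Lambda\setminus\{0\}$. The function $\chi$ is radial and Schwartz, $\hat\chi(0)=0$, and every Schwartz norm of $\chi$ is $o(1)$.

Put $u=|\xi|-r_1$. For $u\ge-r_1/100$, we have $A=\frac12e^{-2\pi t|\xi|^2}$. By (3) and Lemma 1,
$$\Psi(r_1)=\frac{\varepsilon^2}{2\beta}=o(1),\qquad \Psi'(r_1)=-\frac{2\pi r_1t\varepsilon^2}{\beta}+\frac d{\tau r_1}=o(1).$$
Let $l(u)=\Psi(r_1)+\Psi'(r_1)u$. The function $A/\beta$ is convex in $u$ near zero, and its second derivative is at least $ct$ for $|u|\le1/t$. The function $\hat F$ is fixed and smooth. Hence there is a fixed $u_0\in(0,r_1/100)$ such that, for large $t$,
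$$\Psi-l\ge c\,(tu^2\wedge|u|)\qquad(|u|\le u_0). \tag{24}$$

Choose fixed smooth cutoffs $\zeta_1,\zeta_2$ with values in $[0,1]$. Let $\zeta_1=1$ for $|u|\le u_0/2$ and $\zeta_1=0$ for $|u|\ge u_0$. Let $\zeta_2=0$ for $u\le u_0$ and $\zeta_2=1$ for $u\ge2u_0$. Set
$$\hat\chi=\zeta_1l+\zeta_2A/\beta.$$
Its Schwartz norms are $o(1)$. The remainder $\Psi_+$ is nonnegative in each of three ranges.

- For $u\le-u_0$, we have $A\ge\frac12\min\{\varepsilon^{1.92},e^{-2\pi t(r_1-u_0)^2}\}$. So $A/\beta\to\infty$ uniformly, while $\hat F$ and $\hat\rho$ are bounded.
- For $|u|\le u_0$, we have $\Psi_+=(\Psi-l)+(1-\zeta_1)l$. This is nonnegative by (24), since the second term is $o(1)$ and is supported in $|u|\ge u_0/2$.
- For $u\ge u_0$, we have $\Psi_+=(1-\zeta_2)A/\beta-\hat F\ge0$.

The last two expressions vanish at the nonzero lattice points. This proves (23).

Finally, the identity $1=a(2-a)+(a-1)^2$ gives
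$$\langle J\rangle=\big\langle\rho*\big(J(2-\rho*\nu)\big)\big\rangle_\nu+\big\langle J(\rho*\nu-1)^2\big\rangle.$$
Define the smooth field
$$N_\nu=\chi*\nu+B_{\tilde\nu}+\beta^{-1}\rho*\big(J(2-\rho*\nu)\big),\qquad \|N\|=o(1).$$
We have $\sum\hat\rho^{\,2}\sigma=\langle(\rho*\nu-1)^2\rangle$ and $\sum\hat\chi\sigma=\langle\chi*\nu\rangle_\nu$. Since $|J|=o(\beta)$, relations (21)–(23) yield
$$\mathcal F(\nu)\ge\beta\langle N_\nu\rangle_\nu+c\beta\,\mathcal S(\nu). \tag{25}$$
Every discarded term vanishes at $\nu=\lambda_0$, so equality holds there.

### Step 4: Applying Theorem 4

We compare $\mathcal F(\lambda_\theta)$ with
$$\mathcal V(\theta)=\Phi\Big(\frac t{(1+\theta)^2}\Big)-\beta d\log(1+\theta)-\beta\log\Theta\Big(\frac s{(1+\theta)^2}\Big).$$
Apply the inequality $\log a-af+1\le-\log f$ with $a=1+n$ and $f=g*\lambda_\theta$. Averaging gives
$$\mathcal F_1(\lambda_\theta)\le\Phi\big(t/(1+\theta)^2\big).$$
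By (14), equality holds at $\theta=0$.

The verification of (17) applies equally to $p=\lambda_\theta$. Evaluating it at the origin gives
$$\mathcal F_2(\lambda_\theta)=\log\psi(0)\le-d\log(1+\theta)-\log\Theta\big(s/(1+\theta)^2\big).$$
Equality again holds at $\theta=0$. Indeed, $w_{\lambda_0}$ is even and $\Lambda$-periodic, so $\nabla w_{\lambda_0}(0)=0$, and its defining equation gives $w_{\lambda_0}(0)=1/\Theta(s)$.

By (25), for small $\theta$,
$$\beta N_{\lambda_\theta}(0)\le\mathcal F(\lambda_\theta)\le\mathcal V(\theta),$$
with equality throughout at $\theta=0$. The two outer functions are differentiable, and $\mathcal V'(0)=0$ is exactly equation (2). Hence $N$ satisfies the hypothesis of Theorem 4, and
$$\beta N_{\lambda_0}(0)=\Phi(t)-\beta\log\Theta(s).$$

Theorem 4, together with (20) and (25), now gives
$$\mathcal L_1+\beta\mathcal L_2\ge\Phi(t)-\beta\log\Theta(s)+\big(c-C\|N\|\big)\beta\,\mathcal S(\nu).$$
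Since $\|N\|=o(1)$, inequality (9) holds for all sufficiently large $t$. ∎
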